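# Overlap-monic maps and the chiral time-slice axiom: a localisation theorem and a Godbillon–Vey obstruction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grant-Stuart characterised the maps between globally hyperbolic spacetimes that preserve causal disjointness. He then constructed a category $\chi\mathsf{Loc}$ for chiral conformal field theory and showed that every theory on 1-manifolds induces one on $\chi\mathsf{Loc}$. We strengthen both results. In the characterisation we remove every hypothesis on the target and treat all weakly distinguishing sources. We upgrade the chiral comparison to an equivalence of categories and answer both of his open questions. We also show that the corresponding $\infty$-categorical statement is false. For compact quotients we compute the mapping spaces of the $\infty$-categorical localisation in terms of Haefliger's classifying space. The Godbillon–Vey invariant prevents strictification of the homotopy time-slice axiom on $\chi\mathsf{Loc}$.

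## 1. Introduction

### 1.1 Known results

We follow Grant-Stuart [GS], with the numbering of the arXiv version. Everything is smooth, and manifolds need not be connected.

A conformal map $f:M\to N$ between spacetimes of equal dimension is *overlap-monic* if it sends causally disjoint open sets to causally disjoint open sets. This agrees with the categorical definition in [GS], because such maps are open and open subsets are spacetimes. The main relativistic results of [GS] are:

* If **both** $M$ and $N$ are causally simple, then $f$ is overlap-monic if and only if it reflects the causal relation up to time reversal [GS, Theorem 3.26].
* If **both** are globally hyperbolic, then $f$ is overlap-monic if and only if it is injective with causally convex image [GS, Theorem 3.27].

On an oriented two-dimensional spacetime, write $(p,q)\in\chi^+$ if $p=q$ or a right-moving null curve runs from $p$ to $q$. The spacetime is *$\chi^+$-simple* if this relation is closed and antisymmetric. It is *$\chi^+$-initial* if it contains a *$\chi^+$-Cauchy surface*, that is, an embedded 1-manifold met exactly once by each inextendible right-moving null curve.

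The objects of $\chi\mathsf{Loc}$ are the $\chi^+$-initial spacetimes. Its morphisms are the injective conformal maps that preserve both orientations and have $\chi^+$-convex image. Two morphisms are *disjoint* if no right-moving null curve joins their images. A morphism is a *Cauchy map* if its image contains a $\chi^+$-Cauchy surface. An algebra-valued functor is *causal* if disjoint morphisms give commuting subalgebras. It satisfies the *time-slice axiom* if it inverts Cauchy maps.

Let $\mathsf{Emb}_1$ be the category of oriented 1-manifolds and orientation-preserving embeddings, with setwise disjointness. Taking the space of right-moving null curves gives a functor
$$Q:\chi\mathsf{Loc}\longrightarrow\mathsf{Emb}_1 .$$
If $\mathcal A$ is causal on $\mathsf{Emb}_1$, then $\mathcal AQ$ is causal and satisfies the time-slice axiom [GS, Proposition 4.62]. The converse is Open Question 4.63 of [GS]. Open Question 4.42 asks whether $\chi^+$-simple implies $\chi^+$-initial.

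The closest other results concern globally hyperbolic spacetimes and ordinary Cauchy morphisms. Benini, Giorgetti and Schenkel [BGS] computed the localisation of the two-dimensional conformal category $\mathsf{CLoc}_2$. Benini, Carmona and Schenkel [BCS] showed that the homotopy time-slice axiom can be strictified on $\mathsf{CLoc}_2$ and on several other categories. Further strictification results are in [ACP]. I know of no earlier answer to either question in [GS].

### 1.2 New results

A spacetime is *weakly distinguishing* if $I^+(p)=I^+(q)$ and $I^-(p)=I^-(q)$ together imply $p=q$ [M1]. Every future- or past-distinguishing spacetime has this property, and so does every strongly causal one. By reversing time on some components of the source, we may assume that a given conformal map preserves time-orientation.

**Theorem A.** *Let $f:M\to N$ be a conformal, time-orientation-preserving map between spacetimes of equal dimension. No causality condition is imposed on $N$.*

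1. *If $M$ is weakly distinguishing, then $f$ is overlap-monic if and only if $f(p)\ll f(q)$ implies $p\ll q$. In that case $f$ is injective.*
2. *If $M$ is causally simple, then $f$ is overlap-monic if and only if it reflects the causal relation.*
3. *If $M$ is globally hyperbolic, then $f$ is overlap-monic if and only if it is injective with causally convex image.*

*Both assertions in (1) can fail if $M$ is merely causal.*

**Theorem B.** *The functor $Q$ is the localisation of $\chi\mathsf{Loc}$ at the Cauchy maps. That is, for every category $\mathsf D$, the assignment $\mathcal A\mapsto\mathcal AQ$ is an equivalence from $\mathrm{Fun}(\mathsf{Emb}_1,\mathsf D)$ to the category of functors $\chi\mathsf{Loc}\to\mathsf D$ that satisfy the time-slice axiom. For algebra-valued functors it restricts to an equivalence between the causal ones.*

We also prove that $\chi^+$-simple implies $\chi^+$-initial (Proposition 3.1), and that Theorem B fails on the full subcategory of globally hyperbolic objects (Proposition 5.1).

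Let $\Gamma$ be the groupoid of germs of orientation-preserving local diffeomorphisms of $\mathbb R$. Its classifying space $B\Gamma$ is 2-connected [Ha, Ma, T2], and the Godbillon–Vey invariant is a surjection $\pi_3B\Gamma\to\mathbb R$ [T1]. Let $\mathcal L$ be the $\infty$-categorical (Dwyer–Kan) localisation of $\chi\mathsf{Loc}$ at the Cauchy maps.

**Theorem C.** *Let $M,N\in\chi\mathsf{Loc}$ and put $X=QM$, $Y=QN$.*

1. *If $X$ is compact, then*
$$\mathrm{Map}_{\mathcal L}(M,N)\simeq \mathsf{Emb}_1(X,Y)\times \mathrm{Map}(X,\Omega B\Gamma),$$
*where the first factor is discrete. For $X=S^1$, every component has fundamental group $\pi_3B\Gamma$.*
2. *For any nonempty $X$, the group $\pi_2$ of every component of $\mathrm{Map}_{\mathcal L}(M,N)$ surjects onto $\mathbb R$.*
3. *There is a causal functor from $\chi\mathsf{Loc}$ to differential graded algebras that sends Cauchy maps to quasi-isomorphisms, but is not weakly equivalent to any functor sending them to isomorphisms.*

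We do not determine the full homotopy type of the mapping spaces when $X$ is noncompact.

## 2. Proof of Theorem A

Write $\le$ for the causal relation and $\bar J$ for its closure. We use the following standard facts [HE, M2].

* The relation $\ll$ is open. Either of $p\ll q\le r$ and $p\le q\ll r$ implies $p\ll r$.
* The endpoints of a causal curve are chronologically related unless the curve is an unbroken null geodesic, up to parametrisation.
* Every $y\in\partial I^+(x)\setminus\{x\}$ is the future endpoint of a null geodesic in $\partial I^+(x)$ that either starts at $x$ or is past-inextendible. The time-dual statement also holds.

**Lemma 2.1.** *In a weakly distinguishing spacetime, every nonempty open set $U$ contains two nonempty causally disjoint open sets.*

*Proof.* We may assume that $M$ is connected. There are no closed timelike curves, since all points on such a curve would have the same past and future. Therefore, for every $x$,
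$$\text{no }a\in\overline{I^+(x)}\text{ and }b\in\overline{I^-(x)}\text{ satisfy }a\ll b. \tag{1}$$
Since $x$ lies in both closures, the set $K_x=\overline{I^+(x)}\cap\overline{I^-(x)}$ is contained in $\partial I^+(x)\cap\partial I^-(x)$.

Suppose the lemma fails for $U$. Then for all $x,y\in U$, either $(x,y)$ or $(y,x)$ lies in $\bar J$.

Let $(B_k)$ be a countable base of the topology. Call $x$ *regular* if it lies in none of the nowhere dense sets $\partial I^\pm(B_k)$. Regular points are dense by Baire's theorem. Suppose $x$ is regular, $(x,y)\in\bar J$ and $y\in B_k$. Then $x\in\overline{I^-(B_k)}$, hence $x\in I^-(B_k)$. As $B_k\ni y$ was arbitrary, $y\in\overline{I^+(x)}$. Together with the dual argument, this gives
$$U\subset\overline{I^+(x)}\cup\overline{I^-(x)}\qquad\text{for every regular }x\in U. \tag{2}$$

Fix a regular $x\in U$. A small punctured ball about $x$ is connected and meets both closed sets in (2). So there are points $y_n\in K_x\cap U$ with $y_n\ne x$ and $y_n\to x$.

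We claim that, possibly after reversing time, there is $y\in K_x\cap U$ with $y\neq x$ and $x\le y$. If some $y_n\le x$, reverse time and take $y=y_n$. Otherwise each $y_n$ starts a future-inextendible null geodesic in $\partial I^-(x)$. A subsequence of their initial directions converges. By continuous dependence on initial data, we obtain a future-directed null geodesic from $x$ lying in $\overline{I^-(x)}$. Take $y$ on it, close to $x$.

Now $I^-(y)=I^-(x)$ and $I^+(y)\subset I^+(x)$. By weak distinction there is $w\in I^+(x)\setminus I^+(y)$. Choose a regular $x'\in U$ with $x\ll x'\ll w$. The set $I^+(y)$ misses $\overline{I^-(x')}$, since otherwise $y\ll w$. Hence (2), applied to $x'$, gives $y\in\overline{I^+(x')}$. On the other hand $x'\not\le y$, because $x\ll y$ would contradict (1). Thus $y$ is the future endpoint of a past-inextendible null geodesic
$$\alpha\subset\overline{I^+(x')}\subset\overline{I^+(x)}.$$

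Let $\gamma$ be a causal curve from $x$ to $y$. Let $\beta$ be a nontrivial future-directed null geodesic from $y$ in $\partial I^-(x)$. By (1), both $\alpha$ followed by $\beta$ and $\gamma$ followed by $\beta$ are unbroken null geodesics. So $\alpha$ contains $\gamma$, and $x\in\overline{I^+(x')}$. Since $x\ll x'$, this contradicts (1) for $x'$. ∎

*Proof of Theorem A.* (1) Two open sets are causally disjoint exactly when no point of one is chronologically related to a point of the other. So a map that reflects $\ll$ is overlap-monic.

Conversely, let $f$ be overlap-monic. If $f(p)\ll f(p)$, then $p$ has a neighbourhood $U$ with $f(a)\ll f(b)$ for all $a,b\in U$. This contradicts Lemma 2.1. Hence no closed timelike curve of $N$ meets $f(M)$.

Suppose $f(p)\ll f(q)$. By openness there are nonempty open sets $U\subset I^+(p)$ and $V\subset I^-(q)$ with $f(a)\ll f(b)$ for all $a\in U$ and $b\in V$. As $f$ is overlap-monic, some such $a,b$ satisfy $a\le b$ or $b\le a$. The second case gives $f(a)\ll f(b)\le f(a)$, which we have excluded. So $p\ll a\le b\ll q$, and $f$ reflects $\ll$.

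If $f(p)=f(q)$, it follows that $I^\pm(p)=I^\pm(q)$, and so $p=q$.

(2) A map that reflects $\le$ is overlap-monic. Conversely, let $f$ be overlap-monic and $f(p)\le f(q)$. By (1), $p\ll q'$ for all $q'\gg q$. The causal relation of $M$ is closed, so $p\le q$.

(3) An injective $f$ with causally convex image reflects $\le$. Conversely, an overlap-monic $f$ is injective and reflects $\le$ by (1) and (2). We conclude as in [GS, Proposition 3.23]. Suppose a future-directed causal curve from $f(p)$ to $f(q)$ leaves $f(M)$. Its initial portion in $f(M)$ lifts to a future-inextendible causal curve inside the compact set $J^+(p)\cap J^-(q)$. This is impossible in a globally hyperbolic spacetime.

For the last assertion, take $M=\mathbb R_t\times(\mathbb R^2_{\theta,z}/\Lambda)$ with metric $-2\,dt\,d\theta+dz^2$, where the lattice $\Lambda$ meets the $\theta$-axis only at $0$. A closed causal curve would have $t$ constant and would follow a $\theta$-line. No such line closes, so $M$ is causal.

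If $t(p)<t(q)$, choose lifts with $\Delta z$ bounded and $\Delta\theta$ very large. The straight segment between them is timelike. So $p\ll q$ if and only if $t(p)<t(q)$, and no two nonempty open sets are causally disjoint. The quotient map by $t\mapsto t+1$ is therefore overlap-monic. It is not injective and does not reflect $\ll$. ∎

## 3. Chiral spacetimes as foliated strips

**Proposition 3.1.** *A two-dimensional oriented spacetime is $\chi^+$-simple if and only if it is $\chi^+$-initial.*

*Proof.* The "if" direction is proved in [GS]. Let $M$ be $\chi^+$-simple, and let $\theta$ be the flow of a complete right-moving null vector field. The flow is free by antisymmetry. By [GS, Theorem 4.38] it suffices to show that it is proper.

If it is not, there are $p_n\to p$ and $|t_n|\to\infty$ with $\theta_{t_n}p_n\to q$. After passing to a subsequence and possibly exchanging the two sequences, $t_n\to+\infty$. For fixed $s$ and large $n$ we have $(\theta_sp_n,\theta_{t_n}p_n)\in\chi^+$. Closedness gives $(\theta_sp,q)\in\chi^+$ for every $s$. Taking $s=0$ gives $q=\theta_\tau p$ for some $\tau$. Taking $s=\tau+1$ then contradicts freeness. ∎

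A *strip* over an oriented 1-manifold $X$ consists of:

* a submersion $\pi:M\to X$ from a surface, all of whose fibres are diffeomorphic to $\mathbb R$;
* an orientation of $\ker d\pi$;
* a line field $L$ complementary to $\ker d\pi$, whose maximal integral curves we call *leaves*.

The fibres are ordered, so "above" and "below" make sense. The flow of a complete positive vertical vector field makes $M$ a principal $\mathbb R$-bundle. Hence $M\cong X\times\mathbb R$ over $X$.

A *morphism* of strips is a smooth map that covers a morphism of $\mathsf{Emb}_1$, has positive derivative along the fibres, and sends $L$ to $L$. It is automatically an open embedding. A *substrip* is an open subset meeting each fibre in a nonempty interval.

**Lemma 3.2.** *The category $\chi\mathsf{Loc}$ is equivalent to the category of strips, with $Q$ sending a strip to its base. Cauchy maps are the morphisms covering diffeomorphisms. Two morphisms are disjoint exactly when their images in the base are disjoint.*

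*Proof.* Let $n_+$ and $n_-$ be future-directed right- and left-moving null vector fields on $M\in\chi\mathsf{Loc}$. By [GS, Theorem 4.38], $M\to QM$ is a strip, with fibres oriented by $n_+$ and $L=\mathbb Rn_-$. We orient $QM$ by $n_-$. The opposite convention, used in [GS], changes $Q$ only by an automorphism of $\mathsf{Emb}_1$.

Conversely, given a strip, choose a positive vertical field $n_+$ and a field $n_-$ in $L$ that projects positively. Declare both to be null, with $g(n_+,n_-)=-1$. This gives an oriented spacetime [GS, Proposition 4.16] in which every section is a $\chi^+$-Cauchy surface.

A map is conformal and preserves both orientations exactly when it sends $n_\pm$ to positive multiples of $n_\pm$ [GS, Proposition 4.26]. So morphisms of $\chi\mathsf{Loc}$ are morphisms of strips. Conversely, a morphism of strips is injective and its image meets each fibre in a possibly empty interval, so it lies in $\chi\mathsf{Loc}$. The last two assertions are [GS, Propositions 4.60 and 4.58]. ∎

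We identify the two categories. Let $F(X)$ be the category of strips over $X$ and morphisms covering the identity. Strips pull back along embeddings $e:X\to Y$, and a morphism $M\to N$ covering $e$ factors uniquely as a morphism $M\to e^*N$ in $F(X)$ followed by the projection. Thus $Q$ is a Grothendieck fibration with fibres $F(X)$.

The *product strip* $P_X=X\times\mathbb R$ has horizontal leaves. The assignment $X\mapsto P_X$ is a functor and a section of $Q$.

## 4. The fibres are simply connected

Fix $X$ and write $P=P_X$. Let $\Pi$ be the groupoid obtained by inverting all morphisms of $F(X)$, and let $[f]$ be the class of $f$ in $\Pi$.

We use one deep fact: *every compactly supported $C^\infty$ diffeomorphism of $\mathbb R$ is a product of two commutators of such diffeomorphisms* [Ts]. This is a uniform version of the Mather–Thurston perfectness theorem. It implies that every product of copies of $\mathrm{Diff}_c(\mathbb R)$, finite or infinite, is a perfect group.

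**Lemma 4.1.** *Any two morphisms $i,j:P\to W$ in $F(X)$ satisfy $[i]=[j]$.*

*Proof.* **Step 1: every endomorphism $\varphi$ of $P$ has $[\varphi]=1$.** Over each component of $X$, the map $\varphi$ is given by an increasing embedding $\mathbb R\to\mathbb R$. Choose another increasing embedding that agrees with it on $(-\infty,0)$ and with the identity near $+\infty$. These choices define an endomorphism $\psi$. There are endomorphisms $k,l$ of $P$ with $\varphi k=\psi k$ and $\psi l=l$. Hence $[\varphi]=[\psi]=1$.

We may therefore precompose $i$ and $j$ with arbitrary endomorphisms of $P$.

**Step 2: reduction to strips with complete holonomy.** Over a component $C$ of $X$, the curves $i(C\times\{0\})$ and $j(C\times\{0\})$ are both leaves and graphs of sections. They are equal or disjoint. Precomposing $j$ with a translation where necessary, we make them disjoint.

Sort the components into four classes, according to whether they are lines or circles and which of the two leaves is lower. Then $F(X)$ is a product of four categories, and forming $\Pi$ commutes with finite products. So we may assume that there is only one class, and by symmetry that the leaf of $i$ is lower.

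Let $R$ be the closed region between $i(X\times\{0\})$ and $j(X\times\{0\})$. Consider the substrip
$$W'=i\big(X\times(-\infty,0]\big)\ \cup\ R\ \cup\ j\big(X\times[0,\infty)\big).$$
Every path in $X$ lifts along the leaves of $W'$, from any point over its starting point. In the two outer parts this is clear. In $R$ it holds because $R\to X$ is proper and $R$ is bounded by leaves.

Precompose $i$ and $j$ with embeddings of $\mathbb R$ into $(-\infty,0)$ and $(0,\infty)$ respectively. They now map into $W'$, and it suffices to compare them there. If the components of $X$ are lines, transport along the leaves gives $W'\cong P$, and Step 1 finishes the proof.

Suppose the components are circles. Identify one fibre of $W'$ over each circle with $\mathbb R$, so that $R$ corresponds to $[0,1]$. The holonomy is the identity near $(-\infty,0]\cup[1,\infty)$, because the leaves there lie in the original images of $i$ and $j$. So the holonomies form an element of the perfect group
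$$G=\prod_{C\in\pi_0X}\mathrm{Diff}_c\big((0,1)\big).$$

Write $X=A\cup B$, where $A$ and $B$ each consist of one open arc in every circle, and $A\cap B=D\sqcup D'$ with $D$ and $D'$ of the same form. For $h\in G$, let $W_h$ be obtained from the product strips $A\times\mathbb R$ and $B\times\mathbb R$ by gluing
$$(x,y)_A\sim(x,h(y))_B\quad(x\in D),\qquad (x,y)_A\sim(x,y)_B\quad(x\in D').$$
Then $W'\cong W_h$ for some $h\in G$, with $i$ landing in $\{y<0\}$ and $j$ landing in $\{y>1\}$.

**Step 3: the circle case.** For a substrip $S\subset P$ and a morphism $u$ with source $S$, put
$$\langle u\rangle=[u]\,[S\hookrightarrow P]^{-1}.$$
This is unchanged when $u$ is restricted to a smaller substrip. By Step 1 it equals $[uk]$ for every morphism $k:P\to S$.

Consider the substrips of $P$
$$U=(A\times\mathbb R)\cup\big(X\times(-\infty,0)\big),\qquad V=(B\times\mathbb R)\cup\big(X\times(1,\infty)\big).$$
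Their intersection $Z$ is also a substrip. Its fibre is $\mathbb R$ over $A\cap B$, is $(1,\infty)$ over $A\setminus B$, and is $(-\infty,0)$ over $B\setminus A$.

Since $h$ is the identity outside $(0,1)$, the $A$-chart extends to a morphism $u_h:U\to W_h$ and the $B$-chart extends to a morphism $v_h:V\to W_h$. The morphism $i$ factors through $u_h$, and $j$ factors through $v_h$. So $[i]=\langle u_h\rangle$ and $[j]=\langle v_h\rangle$. It remains to show that the map
$$c:G\to\mathrm{Aut}_\Pi(P),\qquad c(h)=\langle v_h\rangle^{-1}\langle u_h\rangle,$$
is trivial.

Let $\rho(h)$ be the automorphism of $Z$ that acts by $h$ on the fibres over $D$ and by the identity elsewhere. It is smooth, because over each circle the set $D\times\operatorname{supp}h$ is closed in $Z$. By construction $u_h|_Z=v_h|_Z\circ\rho(h)$. Writing $\iota:Z\hookrightarrow P$ for the inclusion, we get
$$c(h)=[\iota]\,[\rho(h)]\,[\iota]^{-1}.$$
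So $c$ is a homomorphism.

For $g\in G$, acting by $g$ in both charts gives an isomorphism $\hat g:W_h\to W_{ghg^{-1}}$. We have $\hat gu_h=u_{ghg^{-1}}$ on $X\times(-\infty,0)$ and $\hat gv_h=v_{ghg^{-1}}$ on $X\times(1,\infty)$. Hence $c(ghg^{-1})=c(h)$. Therefore $c$ kills commutators. Since $G$ is perfect, $c$ is trivial. ∎

The next proof uses an interpolation in the spirit of the Fulling–Narcowich–Wald deformation argument [FNW].

**Proposition 4.2.** *There is exactly one morphism between any two objects of $\Pi$. Equivalently, the classifying space $|F(X)|$ is connected and simply connected.*

*Proof.* Let $\sigma$ be a section of a strip $M$. A *bridge* for $(M,\sigma)$ consists of a substrip $S\subset M$ containing $\sigma(X)$ and morphisms
$$S\xrightarrow{\ b\ }W\xleftarrow{\ i\ }P,$$
such that $i(P)$ lies entirely above $b\sigma(X)$ (an *upper* bridge) or entirely below it (a *lower* bridge). Its *value* is
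$$[S\hookrightarrow M]\,[b]^{-1}\,[i]\in\Pi(P,M).$$
Shrinking $S$ does not change the value.

*Existence.* Let $\sigma,\sigma'$ be two sections. Trivialise $M=X\times\mathbb R$ so that both lie in $S=X\times(-1,1)$. The line field is spanned by $\partial_x+a(x,y)\partial_y$ for some function $a$, where $\partial_x$ is a positive vector field on $X$. Choose a cutoff $\beta$ that is $1$ on $[-1,1]$ and $0$ outside $(-2,2)$. Let $W=X\times\mathbb R$ carry the line field spanned by $\partial_x+\beta(y)a(x,y)\partial_y$. Then $W$ contains $S$, with copies of $P$ above and below it. So there are upper and lower bridges that serve for $\sigma$ and $\sigma'$ simultaneously.

*Every upper bridge for $(M,\sigma)$ has the same value as every lower one.* Let $(S,b,W,i)$ be upper and $(S',b',W',i')$ be lower. By intersecting, assume $S=S'$. Define substrips
$$W^+=b(S)\cup\{\text{points of }W\text{ above }b\sigma\},\qquad W^-=b'(S)\cup\{\text{points of }W'\text{ below }b'\sigma\},$$
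and glue them along $S$ to obtain $W''$. The sets $W^+\setminus b(S)$ and $W^-\setminus b'(S)$ lie in disjoint open subsets of $W''$, namely the parts above and below $\sigma$. So $W''$ is Hausdorff. Its fibres are lines, so it is a strip.

Both $i$ and $i'$ give morphisms $P\to W''$, and these have the same class by Lemma 4.1. Both $b$ and $b'$ give the same morphism $S\to W''$. Hence $[b]^{-1}[i]=[b']^{-1}[i']$, as claimed.

It follows that all bridges, for all sections of $M$, have one common value $\kappa_M$. A morphism $f:M\to N$ carries a bridge for $(M,\sigma)$ to a bridge for $(N,f\sigma)$. So $[f]=\kappa_N\kappa_M^{-1}$. Every zigzag from $M$ to $N$ therefore has class $\kappa_N\kappa_M^{-1}$. ∎

## 5. Proof of Theorem B

Let $\mathcal B:\chi\mathsf{Loc}\to\mathsf D$ invert Cauchy maps. Define a functor on $\mathsf{Emb}_1$ by $\widetilde{\mathcal B}(X)=\mathcal B(P_X)$.

The restriction of $\mathcal B$ to $F(X)$ factors through $\Pi$. By Proposition 4.2, all zigzags in $F(X)$ from $P_X$ to $M$ induce the same isomorphism
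$$\eta_M:\mathcal B(P_X)\to\mathcal B(M).$$
By uniqueness, $\eta$ is natural for morphisms in $F(X)$.

Every morphism of strips is such a morphism followed by a projection $p_N:e^*N\to N$, where $e:X\to Y$ and $N\in F(Y)$. The projections are natural in $N$, and $e^*P_Y=P_X$. A zigzag from $P_Y$ to $N$ thus pulls back to a zigzag from $P_X$ to $e^*N$, and the projections form a commuting ladder between the two. Applying $\mathcal B$ gives
$$\mathcal B(p_N)\,\eta_{e^*N}=\eta_N\,\widetilde{\mathcal B}(e).$$
So $\eta$ is a natural isomorphism $\widetilde{\mathcal B}Q\cong\mathcal B$. It is also natural in $\mathcal B$, being a composite of maps $\mathcal B(f)^{\pm1}$.

Since $QP_X=X$, we have $\widetilde{\mathcal AQ}=\mathcal A$ for every functor $\mathcal A$ on $\mathsf{Emb}_1$. The two constructions are therefore inverse equivalences. Both $Q$ and $X\mapsto P_X$ preserve disjointness, so both constructions preserve causality. ∎

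Spacetimes that are not globally hyperbolic are essential to this result.

**Proposition 5.1.** *On the full subcategory of globally hyperbolic objects of $\chi\mathsf{Loc}$, there is a causal $*$-algebra-valued functor that satisfies the time-slice axiom and is not isomorphic to any $\mathcal AQ$.*

*Proof.* Let $\ell(M)$ be the set of leaves lying over the circle components of $QM$. An embedding of 1-manifolds sends circle components onto circle components, so $\ell$ is a functor.

A Cauchy map induces a bijection between the components lying over circles, and a homotopy equivalence on each of them. For such a globally hyperbolic component, the spaces of right-moving and of left-moving null curves are both diffeomorphic to a spacelike Cauchy surface. So both are circles, and both quotient maps are homotopy equivalences. The induced map on leaf spaces is thus a local diffeomorphism of circles and a homotopy equivalence, hence a bijection.

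Let $\mathcal B(M)$ be the polynomial algebra on self-adjoint generators indexed by $\ell(M)$. It satisfies the time-slice axiom, and it is causal because it is commutative. On the flat cylinder, a small translation along the right-moving null direction covers the identity of $QM$ but acts nontrivially on $\ell(M)$. So $\mathcal B\not\cong\mathcal AQ$. ∎

## 6. Proof of Theorem C

In this section manifolds are second countable, so that our categories are essentially small. Colimits of spaces and of sheaves are homotopy colimits.

If a Grothendieck fibration is localised at the morphisms covering isomorphisms, the result is a right fibration whose fibres are the classifying spaces of the original fibres. This is a special case of the dual of [Hi, Proposition 2.1.4]. Hence the fibre of $\mathrm{Map}_{\mathcal L}(M,N)\to\mathsf{Emb}_1(X,Y)$ over $e$ is the space of paths from $M$ to $e^*N$ in $|F(X)|$. Since $|F(X)|$ is connected,
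$$\mathrm{Map}_{\mathcal L}(M,N)\simeq\mathsf{Emb}_1(X,Y)\times\Omega|F(X)|. \tag{3}$$

We now also allow $X$ to be a point. A strip over a point is an oriented line foliated by points.

**Proposition 6.1.** *If $X$ is a point or a compact oriented 1-manifold, then $|F(X)|\simeq\mathrm{Map}(X,B\Gamma)$.*

For a point this is the oriented one-dimensional case of a theorem of Segal [Se].

*Proof.* We work with $\infty$-sheaves on the site of smooth manifolds and use three published facts.

* **(a)** Taking stalks at $0\in\mathbb R^n$ preserves colimits and finite limits, and these stalks, for $n\geq 0$, jointly detect equivalences [ADH, Appendix A].
* **(b)** The shape $\int\mathcal F=|\mathcal F(\mathbb A^\bullet)|$, defined using the extended simplices $\mathbb A^n$, preserves colimits and inverts smooth homotopy equivalences. For every manifold $X$, one has $\int\mathcal F(X\times-)\simeq\mathrm{Map}(X,\int\mathcal F)$ [BBP, Theorem 1.1 and Proposition 1.3].
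* **(c)** The stack $\mathcal H$ presented by the étale groupoid $\Gamma$ has shape $B\Gamma$ [Ca].

An object of $\mathcal H(Y)$ is a *Haefliger structure* on the manifold $Y$. It is a sheaf of sets $H$ with nonempty stalks, a sheaf map $\mu:H\to C^\infty_Y$, and a continuous action of $\Gamma$. The action is simply transitive on each stalk and satisfies $\mu(\gamma u)=\gamma\circ\mu(u)$.

A strip $M$ carries a Haefliger structure $H_M$. It consists of the local functions $v$ that are constant along leaves and have positive derivative along fibres. For each such $v$, the map $(\pi,v)$ is a local diffeomorphism to $X\times\mathbb R$.

Let $\mathrm{Sec}_M(T)$ be the set of smooth maps $X\times T\to M$ over $X$. Since $M\cong X\times\mathbb R$, this sheaf is smoothly contractible. The maps $\sigma\mapsto\sigma^*H_M$ are compatible with morphisms in $F(X)$ through the canonical isomorphisms $f^*H_N\cong H_M$. They give a map
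$$\Phi:\operatorname*{colim}_{M\in F(X)}\mathrm{Sec}_M\longrightarrow\mathcal H(X\times-).$$
By (b) and (c), the source has shape $|F(X)|$ and the target has shape $\mathrm{Map}(X,B\Gamma)$. By (a), it suffices to show that $\Phi$ has contractible homotopy fibres on stalks.

*A sheaf of lifts.* Given $a:Y\to X$ and $H\in\mathcal H(Y)$, let $\mathcal S_M(a,H)$ be the sheaf of sets on $Y$ whose sections are pairs $(\sigma,\alpha)$. Here $\sigma$ is a local lift of $a$ to $M$, and $\alpha:H\to\sigma^*H_M$ is an isomorphism.

Fix $u\in H_y$. The germs of pairs $(\sigma,\alpha)$ at $y$ correspond bijectively to the germs $v$ of $H_M$ at points $m\in\pi^{-1}(a(y))$ with $v(m)=\mu(u)(y)$. The correspondence is
$$\sigma=(\pi,v)^{-1}\circ(a,\mu(u)),\qquad\alpha(u)=\sigma^*v .$$
This description of the stalks shows that, for every smooth $g:Y'\to Y$, the natural map
$$g^{-1}\mathcal S_M(a,H)\longrightarrow\mathcal S_M(ag,g^*H) \tag{4}$$
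is an isomorphism.

*The homotopy fibres.* Represent a point in a stalk of the target by $H\in\mathcal H(X\times T)$, where $T$ is a ball about $0\in\mathbb R^n$. Colimits of spaces are stable under pullback. So the homotopy fibre over $H$ is $\operatorname{colim}_M\Psi(M)$, where $\Psi(M)$ is the set
$$\Psi(M)=\operatorname*{colim}_{0\in T'\subset T}\ \mathcal S_M(\mathrm{pr}_X,H)(X\times T').$$

Because $X$ is compact, the sets $X\times T'$ are cofinal among the neighbourhoods of $X\times\{0\}$. For a closed subset of a paracompact space, germs of sections along the subset are the same as sections of the restricted sheaf [Go, II.3.3]. With (4), this gives
$$\Psi(M)\cong\mathcal S_M(\mathrm{id}_X,H_0)(X),\qquad H_0=H|_{X\times\{0\}}.$$

By Haefliger's graph construction [Ha], $H_0$ is induced along the zero section from a foliation, transverse to the fibres, of a neighbourhood of that section in an oriented line bundle. In our terms, $H_0\cong\zeta^*H_E$ for a strip $E$ with a section $\zeta$. Apply the same two facts to the closed subset $\zeta(X)\subset E$. We get
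$$\Psi(M)\cong\operatorname*{colim}_{E'}\ \mathcal S_M(\pi_E,H_E)(E'),$$
where $E'$ runs over the substrips containing $\zeta(X)$, directed by shrinking.

A section $(\sigma,\alpha)$ over $E'$ has $\sigma$ equal to the identity in suitable charts $(\pi_E,u)$ and $(\pi,v)$. So $\sigma$ is a morphism of strips, and it determines $\alpha$. Conversely, every morphism $E'\to M$ gives such a section. Hence, naturally in $M$,
$$\Psi(M)\cong\operatorname*{colim}_{E'}\ \mathrm{Hom}_{F(X)}(E',M).$$
The colimit over $M$ of a corepresentable functor is contractible, and a filtered colimit of contractible spaces is contractible. So $\operatorname{colim}_M\Psi(M)$ is contractible. ∎

*Proof of Theorem C.* (1) The formula follows from (3) and Proposition 6.1. Moreover,
$$\pi_1\mathrm{Map}(S^1,\Omega B\Gamma)\cong\pi_2B\Gamma\oplus\pi_3B\Gamma=\pi_3B\Gamma .$$

(2) Restriction to one fibre is a functor $F(X)\to F(\mathrm{pt})$, with section $I\mapsto X\times I$. So $B\Gamma\simeq|F(\mathrm{pt})|$ is a retract of $|F(X)|$. Hence $\pi_2\Omega|F(X)|$ surjects onto $\pi_3B\Gamma$, and therefore onto $\mathbb R$. Now use (3).

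(3) Let $P=P_{\mathbb R}$, which is the Minkowski plane. Model $\mathcal L$ by the hammock localisation, so that
$$\mathcal V(N)=C_*\big(\mathrm{Map}_{\mathcal L}(P,N);\mathbb C\big)$$
is a strict functor from $\chi\mathsf{Loc}$ to chain complexes. It sends Cauchy maps to quasi-isomorphisms. So does the square-zero extension $\mathcal A=\mathbb C\oplus\mathcal V$. This extension is graded commutative, and therefore causal.

Consider the following property of a diagram $\mathcal K$ of complexes on $F(\mathbb R)$:
$$H_*(\mathcal K(P))\to H_*(\operatorname{hocolim}\mathcal K)\quad\text{is injective.} \tag{5}$$
It holds for constant diagrams, is invariant under objectwise quasi-isomorphism, and passes to direct summands. By Proposition 4.2, a functor that sends Cauchy maps to isomorphisms is isomorphic to a constant functor on $F(\mathbb R)$. So it suffices to find a summand of $\mathcal A|_{F(\mathbb R)}$ that violates (5).

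Let $\mathcal V_0$ be the summand of $\mathcal V|_{F(\mathbb R)}$ lying over $\mathrm{id}\in\mathsf{Emb}_1(\mathbb R,\mathbb R)$. Its value at $N$ is the chain complex of the space of paths from $P$ to $N$ in $|F(\mathbb R)|$. The colimit of these path spaces over $N$ is contractible, so $H_2(\operatorname{hocolim}\mathcal V_0)=0$.

On the other hand, $\Omega B\Gamma$ is simply connected and is a retract of $\Omega|F(\mathbb R)|$. So $H_2(\mathcal V_0(P))$ contains
$$H_2(\Omega B\Gamma;\mathbb C)\cong\pi_3B\Gamma\otimes_{\mathbb Z}\mathbb C .$$
This is nonzero because $\pi_3B\Gamma$ surjects onto $\mathbb R$. Thus $\mathcal V_0$ violates (5). ∎

**Remark.** The proof of Proposition 6.1 does not use Section 4. It identifies $\pi_1|F(S^1)|$ with $\pi_2B\Gamma$, which by Mather's theorem [Ma] is the abelianisation of $\mathrm{Diff}_c(\mathbb R)$. So the use of perfectness in the proof of Theorem B cannot be avoided.

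## References

[ACP] K. Arakawa, V. Carmona, F. Pratali, *Relative dendroidal Rezk nerve and applications*, arXiv:2606.11895.

[ADH] A. Amabel, A. Debray, P. Haine (eds.), *Differential Cohomology: Categories, Characteristic Classes, and Connections*, arXiv:2109.12250.

[BBP] D. Berwick-Evans, P. Boavida de Brito, D. Pavlov, *Classifying spaces of infinity-sheaves*, arXiv:1912.10544.

[BCS] M. Benini, V. Carmona, A. Schenkel, *Strictification theorems for the homotopy time-slice axiom*, arXiv:2208.04344.

[BGS] M. Benini, L. Giorgetti, A. Schenkel, *A skeletal model for 2d conformal AQFTs*, arXiv:2111.01837.

[Ca] D. Carchedi, *On the homotopy type of higher orbifolds and Haefliger classifying spaces*, arXiv:1504.02394.

[FNW] S. Fulling, F. Narcowich, R. Wald, *Singularity structure of the two-point function in quantum field theory in curved spacetime, II*, Ann. Physics 136 (1981).

[Go] R. Godement, *Topologie algébrique et théorie des faisceaux*, Hermann, 1958.

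[GS] A. Grant-Stuart, *Spacetimes categories and disjointness for algebraic quantum field theory*, arXiv:2201.09166.

[Ha] A. Haefliger, *Homotopy and integrability*, in Manifolds–Amsterdam 1970, Lecture Notes in Math. 197, Springer, 1971.

[HE] S. Hawking, G. Ellis, *The Large Scale Structure of Space-Time*, Cambridge University Press, 1973.

[Hi] V. Hinich, *Dwyer–Kan localization revisited*, arXiv:1311.4128.

[M1] E. Minguzzi, *Weak distinction and the optimal definition of causal continuity*, arXiv:0712.0338.

[M2] E. Minguzzi, *Lorentzian causality theory*, Living Rev. Relativ. 22 (2019).

[Ma] J. Mather, *Integrability in codimension 1*, Comment. Math. Helv. 48 (1973).

[Se] G. Segal, *Classifying spaces related to foliations*, Topology 17 (1978).

[T1] W. Thurston, *Noncobordant foliations of $S^3$*, Bull. Amer. Math. Soc. 78 (1972).

[T2] W. Thurston, *Foliations and groups of diffeomorphisms*, Bull. Amer. Math. Soc. 80 (1974).

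[Ts] T. Tsuboi, *On the uniform perfectness of diffeomorphism groups*, Adv. Stud. Pure Math. 52 (2008).
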